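\documentclass[11pt,aps,prd,nofootinbib,amsmath,amssymb]{revtex4}
\renewcommand{\theequation}{\thesection.\arabic{equation}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vd}{\mathbf{d}}

\begin{document}

\title{Locality and Parallel Worlds:\\ An All-or-Nothing Picture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\textbf{Abstract:} Varshovi argued that the many-worlds interpretation cannot single out fiducial worlds, because a ranking of infinite spin histories that is continuous, and constant on the statistically faithful ones, is constant. We replace both hypotheses by locality and obtain a theorem that holds at finite times and for arbitrary amplitudes. Two laboratories hold records of the worlds, and spare EPR pairs link them to each other and to a third. We assume that outcomes of zero amplitude count for nothing, and that no laboratory's choice of measurement changes the standing of the others' outcomes. Then every selection of real worlds keeps all of them or none, every ranking is constant, and every additive weight is proportional to the Born weight. No continuity, measurability, noncontextuality, symmetry or quantum statistics is assumed. With only two laboratories all three statements fail.\\

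\noindent\textbf{Keywords:} Many-Worlds Interpretation, Fiducial World, No-Signalling, Hardy Ladder, Born Rule.
\end{abstract}

\maketitle

\section{Introduction}

In Everett's many-worlds interpretation (MWI) every sequence of outcomes with nonzero amplitude is realized \cite{everett}. Some observers therefore see spin up in every trial, and they have good evidence against quantum mechanics. Critics have long asked what entitles us to disregard them \cite{kent,hsu}, and the objection is still being pressed \cite{adlam}.

Two kinds of answer have been given. The first removes the unwanted worlds, by precluding, mangling or truncating branches of small amplitude \cite{geroch,hanson,buniy,weidner}. The second keeps them and gives them little weight, usually the squared amplitude, or \emph{measure of existence} \cite{everett,vaidman}.

Varshovi \cite{varshovi} claimed that no class of \emph{fiducial} worlds can be singled out at all. His argument encodes infinite spin histories as points of $[0,1]$ and ranks them by a real function.\footnote{It is called the \emph{inclusive consciousness} in \cite{varshovi}.} The function is taken to be continuous, and to be constant on the irrational points, which stand for the worlds faithful to quantum mechanics. It is then constant. This leaves out the natural candidates. Criteria based on limiting frequencies are discontinuous, rules acting at finite times need not be constant on the irrationals, and dependence on amplitudes is treated only through an example.

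Stronger obstructions to removing outcomes are known from the study of hidden variables. One cannot keep exactly one outcome of each measurement in a local or noncontextual way \cite{bell,ks,heywood,stairs}. Following Pitowsky \cite{pitowsky}, Abbott, Calude and Svozil showed that, for a pure state in dimension at least three, one cannot rule out even a single ray of nonzero amplitude \cite{acs}. Their theorem assumes noncontextuality, which a rule for branches has no evident reason to obey.\footnote{Related constructions certify partial randomness of particular outcomes against no-signalling adversaries \cite{ramanathan}.}

The uniqueness theorems for weights have comparable premises. Gleason assumes noncontextuality \cite{gleason}. The symmetry arguments \cite{deutsch,zurek,short}, including Barnum's no-signalling version \cite{barnum}, assume that the weights are fixed by the state, so that operations which restore the state restore the weights. Lela assumes stability under refinement \cite{lela}, and Cavendish combines no-signalling with textbook rules for certain marginal probabilities \cite{cavendish}. Closest to our work is the Colbeck--Renner theorem \cite{bkp,cr,leegwater,forster}, in which weights may depend on arbitrary hidden variables subject to no-signalling. It assumes that the Born statistics hold on average, so it cannot serve to derive them.\footnote{Its extension beyond maximally entangled states needs further assumptions \cite{landsman,hermens}.}

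The objective of this paper is to answer, without these premises, the question: \emph{How can parallel worlds be compared if the comparison must be local?} The only quantum prediction we use is the list of outcomes whose amplitude is exactly zero. We show that with three laboratories this list forbids the removal or demotion of any world, and that it fixes the weight of each. To our knowledge both results are new, as is the fact that three is the least number of laboratories for which they hold.

\section{Fiducial Worlds: Selected or Weighed}
\setcounter{equation}{0}

Let $U$ be a finite set of worlds. Alice and Bob each hold a finite-dimensional system carrying a record of the world. This means that there are projective measurements $\{P^A_w\}$ and $\{P^B_w\}$ such that their joint unit vector is $\psi=\sum_{w\in U}\psi_w$, with $\psi_w=(P^A_w\otimes P^B_w)\psi\neq0$. Schmidt decompositions of the $\psi_w$ give
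\begin{equation}\label{state}
\psi=\sum_{w\in U}\sum_{i\in I_w}\sqrt{q_i}\,\ket{i}\ket{i},\qquad q_i>0,\qquad p_w:=\|\psi_w\|^2=\sum_{i\in I_w}q_i ,
\end{equation}
with disjoint label sets $I_w$. We take the two local spaces to be spanned by the $\ket{i}$. The Universe of \cite{varshovi} after $n$ measurements is the case $\psi=2^{-n/2}\sum_{w\in\{0,1\}^n}\ket{w}\ket{w}$, where Alice holds the spins and Bob holds the notebook. We call it the \emph{spin Universe}.

Alice also shares an unlimited supply of EPR pairs with Bob, and three EPR pairs with Charlie. The total state $\Psi$ is fixed throughout. A \emph{setting} of a laboratory is a POVM with finitely many outcomes on its own systems, involving finitely many of the pairs.\footnote{If several devices implement one POVM, fix any one of them. We do not assume that they are treated alike.} For settings $x=\{A_a\}$, $y=\{B_b\}$ and $z=\{C_c\}$, the outcome $(a,b,c)$ has \emph{zero amplitude} if $(A_a\otimes B_b\otimes C_c)\Psi=0$.

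A \emph{valuation} assigns a value $f(a,b,c|x,y,z)$ to every outcome of every triple of settings. The value of a set of outcomes is obtained by combining the values of its members with an operation $\oplus$. We consider three kinds of valuation.\footnote{The parallel treatment of possibilities and probabilities follows \cite{ab}.}
\begin{itemize}
\item A \emph{selection} has values $0$ (unreal) and $1$ (real), with $\oplus=\max$. An event is real when one of its refinements is real.
\item A \emph{ranking} has values in any join-semilattice with least element $0$, with $\oplus$ the join. Examples are selections, nonnegative numbers with $\max$, and sets with union.
\item A \emph{weighting} has values in $[0,\infty)$, with $\oplus=+$.
\end{itemize}
Every valuation is required to satisfy two conditions.
\begin{itemize}
\item[\textbf{(Z)}] Outcomes of zero amplitude have value $0$.
\item[\textbf{(L)}] $\bigoplus_a f(a,b,c|x,y,z)$ does not depend on $x$, and likewise for Bob and for Charlie.
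\end{itemize}
Otherwise $f$ may depend in any way on the amplitudes, the settings and the contents of the records. By (L), the value of an event concerning some laboratories does not depend on the settings of the others. In particular the value $T$ of the set of all outcomes is a constant. We write $f(w)$ for the value of Bob's outcome $w$ when he reads his record.

We consider three enquiries:\\

\textbf{Q1-} \emph{Can a selection or a ranking place one world below another?}

\textbf{Q2-} \emph{Can a weighting depart from the Born weights $p_w$, other than by normalization?}

\textbf{Q3-} \emph{Do the answers change if Charlie is absent?}\\

The replies lead to the following.\\

\textbf{Conclusion:} \emph{No world can be removed or demoted locally, and the Born weight is the only local way to weigh worlds. Three laboratories are necessary and sufficient to force this.}\\

\textbf{Q1:} \emph{Is there a ranking with $f(w)\neq f(w')$ for two worlds $w,w'$?}\\

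\textbf{Reply: NO.}\\

\textbf{Theorem 1.} \emph{Every ranking satisfies $f(w)=T$ for all $w\in U$. In particular, a selection keeps every world or none.}\\

\textbf{Reasoning:} One measurement by Alice leaves Bob and Charlie in a state that is almost maximally entangled, but is tilted in a direction oblique to the records. The zeros of this state carry the value $0$ from one record to another. Steps 1 and 2 hold for all valuations and will be used again for Q2.\\

\textbf{1- Alice Can Prepare Any Decomposition of Bob's State}\\

We begin with a consequence of (Z). For events $\mathcal E,\mathcal F$ belonging to one triple of settings,
\begin{equation}\label{incl}
\text{if all outcomes in }\mathcal E\setminus\mathcal F\text{ have zero amplitude, then } f(\mathcal E)=f(\mathcal E\cap\mathcal F)\le f(\mathcal F).
\end{equation}

Adjoin to $\psi$ the first $m$ pairs shared by Alice and Bob, and put $D=2^m$. Bob's reduced state $\omega$ is diagonal in the basis $\ket{i,s}$, $1\le s\le D$, with entries $q_i/D$. Let $y_0$ be his measurement in this basis and let $f(i,s)$ be the values of its outcomes. Alice can measure $i$, or read $w$, and disagreement with Bob has zero amplitude. Hence (\ref{incl}) and (L) show that $f(i):=\bigoplus_s f(i,s)$ does not depend on $m$, and that $f(w)=\bigoplus_{i\in I_w}f(i)$.

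The next lemma combines steering \cite{hjw} with teleportation \cite{tele}.\\

\textbf{Lemma 1.} \emph{Let $\omega=\sum_k\omega_k$ be a finite sum of nonzero positive operators of rank at most $8$. Alice has a setting with outcomes $(k,l)$, each of which leaves Bob and Charlie in a pure state whose reduction to Bob is proportional to $\omega_k$. If all ranks are at most $4$, two pairs shared with Charlie suffice.}\\

\emph{Proof.} Write $\omega_k=X_kX_k^\dagger$, where $X_k$ maps $\mathbb C^8$ into Bob's space. Put $K_k=(\omega^{-1/2}X_k)^{\mathsf T}$. Then $\sum_kK_k^\dagger K_k=1$, and $K_k\otimes1$ maps the state of Alice and Bob to $\sum_{\beta=1}^8\ket{\beta}\otimes X_k\ket{\beta}$. Alice applies the instrument $\{K_k\}$. She then makes a Bell measurement, with outcome $l$, on its output and her halves of the pairs shared with Charlie. This transfers the output to Charlie up to a unitary determined by $l$. The two operations together form one POVM, and no message is sent. For rank at most $4$, replace $\mathbb C^8$ by $\mathbb C^4$. $\square$\\

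Fix such a setting $x$ and one outcome $a$, and put $g(b,c|y,z)=f(a,b,c|x,y,z)$. This \emph{conditional valuation} obeys (L) for Bob and Charlie, and obeys (Z) for their conditional state. Denote its total by $T_g$. Combining the conditional valuations over $a$ gives back $T$ and the values of Bob's outcomes.\\

\textbf{2- Conditional Values Obey a Ladder Inequality}\\

Write the conditional state as $\chi=\sum_\beta X\ket{\beta}\otimes\ket{\beta}$, with Bob's factor first. Let $W$ be the range of $X$, and let $R$ be any positive multiple of $XX^\dagger$, regarded as an invertible operator on $W$. For a subspace $V\subseteq W$, let $V^C$ be the complex conjugate of $X^\dagger V$. Define $\mu(V)$ to be the $g$-value of the answer ``yes'' when Charlie measures the projector onto $V^C$.

Let $y$ be any projective measurement of Bob whose outcome subspaces lie in $W$ or in $W^\perp$. The latter outcomes have zero amplitude. If a set of outcomes spans $V'\subseteq W$, write $g(V'|y)$ for its value. The following is a subspace form of one rung of Hardy's ladder \cite{hardy,boschi}.\\

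\textbf{Lemma 2.} \emph{Whenever $V'\subseteq V\subseteq W$,}
\begin{equation}\label{ladder}
\mu(R^{-1}V')\le g(V'|y)\le\mu(V).
\end{equation}
\emph{In particular, $\mu(V)\le\mu(RV)$ for every $V$.}\\

\emph{Proof.} The component of $\chi$ along a product vector $u\otimes v$ is $\langle u,X\bar v\rangle$. It vanishes when $u\in V$ and $v\perp V^C$, so (\ref{incl}) gives the second inequality. If $v\in(R^{-1}V')^C$, then $X\bar v\in V'$ and the component vanishes for all $u\perp V'$. This gives the first inequality. By (L), none of the three values depends on the other party's setting. $\square$\\

For $R=1$, Lemma 2 is the familiar derivation of noncontextuality from perfect correlations \cite{heywood,stairs}. We shall use a slightly different $R$. On $\mathbb C^3$, with basis $\ket1,\ket2,\ket3$, define for an integer $N\ge250$ the two \emph{tilts}
\begin{equation}\label{tilt}
\Lambda_\pm=1+(\lambda_\pm-1)\ket{e}\bra{e},\qquad \lambda_\pm=2^{\pm1/N},\qquad e=\frac{\ket1+\ket3}{\sqrt2}.
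\end{equation}
They satisfy $|\lambda_\pm-1|\le1/N$ and
\begin{equation}\label{split}
\frac{1}{1+\lambda_+}\,\Lambda_++\frac{\lambda_+}{1+\lambda_+}\,\Lambda_-=1 .
\end{equation}
We write $\Lambda,\lambda$ for either sign, and put $\hat\Lambda u=\Lambda u/\|\Lambda u\|$. For a unit vector $u$ we have $\|\hat\Lambda u-u\|\le2\|\Lambda u-u\|\le2/N$.\\

\textbf{3- In a Tilted State Unreality Spreads}\\

\textbf{Lemma 3.} \emph{Let $g$ be a conditional selection for which $W$ is spanned by three outcome vectors $\ket1,\ket2,\ket3$ of $y_0$, and $R=\Lambda$. If the outcomes $\ket1$ and $\ket2$ have value $0$, then $T_g=0$.}\\

\emph{Proof.} Let $\mathcal N$ be the set of real unit vectors $u\in W$ with $\mu(u^\perp)=0$, where $u^\perp$ is taken in $W$. Since $\Lambda^{-1}(u^\perp)=(\Lambda u)^\perp$, Lemma 2 gives three rules.\footnote{Without the map $\hat\Lambda$, rules (ii) and (iii) are the geometric steps behind \cite{ks,pitowsky,acs}.}

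(i) If $u\in\mathcal N$, then $\hat\Lambda u\in\mathcal N$.

(ii) If $u,v\in\mathcal N$ and a real unit vector $h$ satisfies $\langle u,h\rangle\langle v,h\rangle=\langle u,v\rangle$, then $\hat\Lambda h\in\mathcal N$. For $h=\pm u$ or $h=\pm v$ this is rule (i). Otherwise $u\times h$, $v\times h$ and $h$ are nonzero and mutually orthogonal. Let Bob measure along them. The first two lie in $u^\perp$ and $v^\perp$, so they have value $0$. They span $h^\perp$, so $\mu(\Lambda^{-1}h^\perp)=0$.

(iii) If $u,v\in\mathcal N$ are orthogonal, then $T_g=0$. Indeed, each of $u$, $v$ and $u\times v$ lies in $u^\perp$ or in $v^\perp$.

By the hypothesis, Lemma 2 and rule (i), $\hat\Lambda^j\ket3\in\mathcal N$ for all $j\ge1$. As $j\to\infty$, the inner product of $\hat\Lambda\ket3$ with $\hat\Lambda^j\ket3$ tends to $\max(1,\lambda)/\sqrt{1+\lambda^2}<0.71$. So $\mathcal N$ contains two vectors with inner product in $(0,3/4]$.

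Let $u,v\in\mathcal N$ have inner product $c=\cos2\theta\in(0,3/4]$, with $0<\theta<\pi/4$. Choose real orthonormal coordinates in which $u,v=(\pm\sin\theta,0,\cos\theta)$, and put
\[
h(\varphi)=\Big(\sin\theta\cos\varphi,\ \tan\theta\sin\varphi,\ \sqrt{1-\sin^2\theta\cos^2\varphi-\tan^2\theta\sin^2\varphi}\Big).
\]
Then $\langle u,h\rangle\langle v,h\rangle=h_3^2\cos^2\theta-h_1^2\sin^2\theta=c$. By rule (ii), $\hat\Lambda h(\varphi)\in\mathcal N$ for every $\varphi$. Moreover,
\[
\langle h(\pi/2),h(-\pi/2)\rangle=1-2\tan^2\theta=c-\frac{(1-c)^2}{1+c}\le c-\frac1{28}.
\]
The continuous function $\langle\hat\Lambda h(\varphi),\hat\Lambda h(-\varphi)\rangle$ equals $1$ at $\varphi=0$. At $\varphi=\pi/2$ it is at most $c-1/28+4/N\le c-1/56$. Either it vanishes somewhere, or $\mathcal N$ contains a pair with inner product in $(0,c-1/56]$ and we repeat the construction. After at most $42$ rounds we obtain an orthogonal pair, and rule (iii) applies. $\square$\\

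\textbf{4- One Unreal World Makes All Worlds Unreal}\\

Let $f$ be a selection with $f(w)=0$. Fix $i\in I_w$, put $\kappa=\lceil\max_jq_j/q_i\rceil$, and take $D\ge2\kappa$. We show that $f(j,s)=0$ for every $j\notin I_w$ and every $s$.

For $k=1,\dots,\kappa$, let $W_k$ have the basis $\ket1=\ket{i,2k-1}$, $\ket2=\ket{i,2k}$, $\ket3=\ket{j,s}$. Writing $1_{W_k}$ for the projector onto $W_k$, we have
\[
\omega=\frac{q_j}{\kappa D}\sum_{k=1}^{\kappa}1_{W_k}+\omega' .
\]
Here $\omega'$ is diagonal, is positive because $q_j/\kappa\le q_i$, and annihilates $\ket{j,s}$. Split each $1_{W_k}$ by (\ref{split}) with $N=250$, split $\omega'$ into its diagonal terms, and apply Lemma 1.

If Alice's outcome comes from some $W_k$, Bob's outcomes $\ket1$ and $\ket2$ have conditional value $0$, because $f(i)=0$. Then $T_g=0$ by Lemma 3. If her outcome comes from $\omega'$, Bob's outcome $(j,s)$ has zero amplitude. Combining over her outcomes gives $f(j,s)=0$. Hence every outcome of $y_0$ has value $0$, and $T=0$.

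Now let $f$ be any ranking and fix $w$. Replace each value by $0$ if it is $\le f(w)$, and by $1$ otherwise. This map preserves $0$ and joins, so the result is a selection in which $w$ is unreal. Its total is therefore $0$, which means that $T\le f(w)$. The reverse inequality is immediate. \textbf{Q.E.D.}\\

This proof uses finitely many settings, chosen independently of $f$, and $2+\lceil\log_22\kappa\rceil$ EPR pairs. In the spin Universe $\kappa=1$. Thus three spare pairs protect all $2^n$ worlds, including the one in which every spin is up, however large $n$ is.\\

We turn to the second enquiry.\\

\textbf{Q2:} \emph{Is there a weighting with $f(w)\neq p_wT$ for some world $w$?}\\

\textbf{Reply: NO.}\\

\textbf{Theorem 2.} \emph{Every weighting satisfies $f(w)=p_wT$ for all $w\in U$.}\\

\textbf{Reasoning:} Gleason's theorem does not apply directly to a tilted state, since (\ref{ladder}) leaves a gap in which the weight of an outcome may depend on the measurement. Nor is the gap obviously small, since $\mu$ need not be continuous or measurable. We first prove that it is $O(1/N)$.

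In steps 1 and 2, $g$ is a conditional weighting with $W=\mathbb C^3\otimes\mathbb C^2$ and $R=\Lambda\otimes1$, and the product basis of $W$ consists of outcome vectors of $y_0$. For a real unit vector $v\in\mathbb C^3$ we put $\nu(v)=\mu(v\otimes\mathbb C^2)$.\\

\textbf{1- The Rungs of the Ladder Are Small}\\

\textbf{Lemma 4.} \emph{For every real unit vector $v$, $\ 0\le\nu(\hat\Lambda v)-\nu(v)\le400\,T_g/N$.}\\

\emph{Proof.} The lower bound is in Lemma 2. If $V$ is the orthogonal sum of subspaces $V_k$, Bob can measure them together, so Lemma 2 also gives
\begin{equation}\label{sums}
\sum_k\mu(R^{-1}V_k)\le\mu(V),\qquad \mu(R^{-1}V)\le\sum_k\mu(V_k).
\end{equation}
Fix a real unit vector $u\perp e$. For $t\in[0,1]$ and unit vectors $\va,\vb\in\mathbb R^2$, define
\[
v_\pm(t)=\sqrt t\,e\pm\sqrt{1-t}\,u,\qquad \xi(t;\va,\vb)=\sqrt t\,e\otimes\va+\sqrt{1-t}\,u\otimes\vb .
\]
We identify these vectors with the rays they span. On such rays $\Lambda$ and $R$ change only the parameter $t$, replacing it by
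\[
r(t)=\frac{\lambda^2t}{1-t+\lambda^2t}.
\]
This is a bijection of $[0,1]$, and $r^{\pm1}$ move each point by at most $(2^{2/N}-1)/4\le1/(2N)$. We write $r^kt$ for its iterates. Put
\[
G(t)=\nu(v_+(t))+\nu(v_-(t)).
\]
Neither term decreases under $t\mapsto rt$, and every real ray is $v_+(t)$ for some $u$ and $t$. It is therefore enough to bound $G(rt)-G(t)$.

\emph{(a) Other expressions for $G$.} Let $J$ be the quarter turn of $\mathbb R^2$. Let $S(t;\va,\vb)$ be the sum of $\mu(\xi(t;\va',\vb'))$ over the four pairs
\begin{equation}\label{four}
(\va',\vb')=(\va,\vb),\ (\va,-\vb),\ (J\va,J\vb),\ (J\va,-J\vb).
\end{equation}
For a real orthogonal $2\times2$ matrix $O$, let $\Gamma(t,O)$ be the plane spanned by all the $\xi(t;\va,O\va)$, and put $G_O(t)=\mu(\Gamma(t,O))+\mu(\Gamma(t,-O))$. Then $R\,\Gamma(t,O)=\Gamma(rt,O)$, and $G_1=G$.

Given $\va,\vb$, let $O$ be the reflection with $O\va=\vb$. Since $OJ=-JO$, the four rays of (\ref{four}) form orthogonal bases of $\Gamma(t,O)$ and $\Gamma(t,-O)$. The same holds for the pair $(\vd,\vd)$, where $\vd$ is a unit vector fixed by $O$. Paired differently, the four rays of $(\vd,\vd)$ also form orthogonal bases of $\Gamma(t,1)$ and $\Gamma(t,-1)$. By (\ref{sums}), any two neighbours $F,F'$ in the list
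\[
S(\,\cdot\,;\va,\vb),\qquad G_O,\qquad S(\,\cdot\,;\vd,\vd),\qquad G
\]
satisfy $F(r^{-1}t)\le F'(t)\le F(rt)$. Hence, for all $\va,\vb$ and $t$,
\begin{equation}\label{SG}
G(r^{-3}t)\le S(t;\va,\vb)\le G(r^3t).
\end{equation}

\emph{(b) Midpoint inequalities.} Let $t_1,t_2\in[0,1]$ have mean $\bar t\in(0,1)$, and fix $\va,\vb$. For each pair in (\ref{four}), the vectors $\xi(t_1;\va',\vb')$ and $\xi(t_2;J\va',J\vb')$ are orthogonal. Let $H(t_1,t_2)$ be the sum of $\mu$ over the four planes they span. The operator $R$ maps these to the planes with parameters $rt_1,rt_2$.

The eight spanning rays are those occurring in $S(t_1;\va,\vb)$ and $S(t_2;\va,\vb)$. In each plane, the normalized sum and difference form a second orthogonal basis. These vectors are $\xi(\bar t;Q_\pm\va',Q'_\pm\vb')$, where
\[
Q_\pm=\frac{\sqrt{t_1}\pm\sqrt{t_2}\,J}{\sqrt{2\bar t}},\qquad Q'_\pm=\frac{\sqrt{1-t_1}\pm\sqrt{1-t_2}\,J}{\sqrt{2(1-\bar t)}}
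\]
are rotations commuting with $J$. So the eight new rays are those occurring in the two sums $S(\bar t;Q_\pm\va,Q'_\pm\vb)$. Applying (\ref{sums}) to both bases and using (\ref{SG}), we obtain
\begin{align*}
G(r^{-5}t_1)+G(r^{-5}t_2)&\le H(r^{-1}t_1,r^{-1}t_2)\le2G(r^3\bar t),\\
2G(r^{-4}\bar t)&\le H(t_1,t_2)\le G(r^4t_1)+G(r^4t_2).
\end{align*}
Put $\rho=r^5$. Since $G(t)\le G(rt)$, it follows that
\begin{equation}\label{mid}
G(\rho^{-1}t_1)+G(\rho^{-1}t_2)\le2G(\rho\bar t),\qquad 2G(\rho^{-1}\bar t)\le G(\rho t_1)+G(\rho t_2).
\end{equation}

\emph{(c) Telescoping.} The maps $r$ and $\rho^{\pm1}$ move points by at most $\delta=5/(2N)$. Fix $t\in[0,1]$ and let $\tau\in[1/4,3/4]$. The first inequality of (\ref{mid}), with $t_1=\rho rt$ and $t_2=\rho\tau$, gives
\[
G(rt)+G(\tau)\le2G(t_*),\qquad t_*=\rho\Big(\frac{\rho rt+\rho\tau}{2}\Big).
\]
The point $\rho t_*$ is within $7\delta/2$ of $(t+\tau)/2$. So $t_2'=2\rho t_*-\rho^{-1}t$ is within $8\delta\le0.08$ of $\tau$, and lies in $(0,1)$. The second inequality of (\ref{mid}), applied to $\rho^{-1}t$ and $t_2'$, gives $2G(t_*)\le G(t)+G(\tau')$ with $\tau'=\rho t_2'$. Therefore
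\[
G(rt)-G(t)\le G(\tau')-G(\tau),\qquad |\tau'-\tau|\le9\delta<25/N .
\]
Starting from $\tau=1/2$, we can iterate $\tau\mapsto\tau'$ a total of $\lfloor N/100\rfloor$ times without leaving $[1/4,3/4]$. The right-hand sides telescope to at most $2T_g$. Since $\lfloor N/100\rfloor\ge N/200$, we get $G(rt)-G(t)\le400\,T_g/N$. $\square$\\

\textbf{2- A Small Tilt Equalizes the Two Records It Mixes}\\

\textbf{Lemma 5.} \emph{For each $\eta>0$ and all sufficiently large $N$, every such $g$, for either sign of the tilt, satisfies}
\[
\big|\,g(\ket1\otimes\mathbb C^2|y_0)-g(\ket3\otimes\mathbb C^2|y_0)\,\big|\le\eta\,T_g .
\]

\emph{Proof.} Otherwise there are counterexamples $g_N$ for infinitely many $N$, all with the same sign, and normalized to $T_g=1$. By Tychonoff's theorem, their functions $\nu_N$ from the real unit sphere to $[0,1]$ have a pointwise cluster point $\nu_\infty$.

By Lemmas 2 and 4, the value of $v\otimes\mathbb C^2$ in any measurement covered by Lemma 2 is within $400/N$ of $\nu_N(v)$. Hence $\nu_\infty$ sums to $1$ on every real orthonormal basis, and $|\nu_\infty(\ket1)-\nu_\infty(\ket3)|\ge\eta$. Gleason's theorem \cite{gleason} states that a nonnegative function on the unit sphere of $\mathbb R^3$ with the same sum on all orthonormal bases is a quadratic form. So $\nu_\infty(v)=\langle v,Mv\rangle$ for a real symmetric matrix $M$.

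Lemma 2, applied $N$ times, gives $\nu_N(v)\le\nu_N(\hat\Lambda^Nv)$. The operator $\Lambda^N=1+(2^{\pm1}-1)\ket e\bra e$ does not depend on $N$, so $\nu_\infty$ obeys the same inequality. Take $v$ proportional to $u+\varepsilon e$, where $u\perp e$ is a real unit vector. Then
\[
2\varepsilon\,(2^{\pm1}-1)\langle u,Me\rangle+O(\varepsilon^2)\ge0
\]
for both signs of $\varepsilon$, and so $\langle u,Me\rangle=0$. For $u=(\ket3-\ket1)/\sqrt2$ this says $\nu_\infty(\ket3)=\nu_\infty(\ket1)$, a contradiction. $\square$\\

\textbf{3- Weights Are Ordered as Born Weights Are}\\

Call the plane spanned by $\ket{i,2k-1}$ and $\ket{i,2k}$ a \emph{doublet} with label $i$. For such a doublet $\alpha$ put $p(\alpha)=2q_i/D$, so that $\omega=\frac12\sum_\alpha p(\alpha)1_\alpha$. Extend $p$ and $f$ additively to sets of doublets.\\

\textbf{Lemma 6.} \emph{Let $\mathcal A,\mathcal B,\mathcal C$ be disjoint nonempty sets of doublets with $p(\mathcal A)\le p(\mathcal B)$ and $p(\mathcal A)\le p(\mathcal C)$. Then $f(\mathcal A)\le f(\mathcal B)$.}\\

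\emph{Proof.} For $(\alpha,\beta,\gamma)\in\mathcal A\times\mathcal B\times\mathcal C$, identify their span $W_{\alpha\beta\gamma}$ with $\mathbb C^3\otimes\mathbb C^2$, so that $\alpha,\gamma,\beta$ correspond to $\ket1,\ket2,\ket3$ respectively. Write
\[
\omega=\sum_{\alpha,\beta,\gamma}\frac{p(\alpha)p(\beta)p(\gamma)}{2\,p(\mathcal B)\,p(\mathcal C)}\,1_{W_{\alpha\beta\gamma}}+\omega' .
\]
The remainder $\omega'$ is diagonal, is positive by the two hypotheses, and vanishes on $\mathcal A$. Split each projector by (\ref{split}), split $\omega'$ into its diagonal terms, and apply Lemma 1.

Alice's outcomes from $\omega'$ contribute nothing to $f(\mathcal A)$. An outcome from $W_{\alpha\beta\gamma}$ contributes $g(\alpha|y_0)$, which for large $N$ is at most $g(\beta|y_0)+\eta T_g$ by Lemma 5. Summing gives $f(\mathcal A)\le f(\mathcal B)+\eta T$. By (L), the values in this inequality do not depend on Alice's setting, so we may let $\eta\to0$. $\square$\\

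We finish by subdivision, as in \cite{deutsch,zurek}. For $D\ge8$, Lemma 6 applied to three doublets with the same label $i$ shows that each has weight $2f(i)/D$. Let $i\neq j$, and let $k,l$ be positive integers with $kq_j\le lq_i$. For large $D$, take $\mathcal A$ to consist of $k$ doublets with label $j$, and $\mathcal B$ and $\mathcal C$ of $l$ doublets each with label $i$. Lemma 6 gives $kf(j)\le lf(i)$. Letting $l/k$ decrease to $q_j/q_i$ gives $f(j)/q_j\le f(i)/q_i$.

Since $i$ and $j$ were arbitrary, $f(i)/q_i$ is constant. The constant is $T$ because $\sum_iq_i=1$. Summing over $I_w$ gives $f(w)=p_wT$. \textbf{Q.E.D.}\\

For the spin Universe with $n\ge2$, Lemma 6 with $D=2$ already gives equal weights to all worlds. There four spare pairs suffice for the exact result.\\

The last enquiry shows that these theorems are sharp.\\

\textbf{Q3:} \emph{If (Z) and (L) are imposed on Alice and Bob alone, with all their EPR pairs, can worlds be removed or reweighted?}\\

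\textbf{Reply: YES.}\\

\textbf{Theorem 3.} \emph{In the spin Universe without Charlie, every probability distribution $(\pi_w)$ arises from a weighting. Every nonempty set of worlds is the set of real worlds of a selection.}\\

\textbf{Reasoning:} Given settings $\{A_a\}$ and $\{B_b\}$, adjoin enough pairs to include both. The state is then maximally entangled, and $(a,b)$ has zero amplitude exactly when $B_bA_a^{\mathsf T}=0$. Put $\sigma=\sum_w\pi_w\ket w\bra w\otimes1/D$. Prescribe the marginals $\mathrm{tr}(\sigma A_a^{\mathsf T})$ and $\mathrm{tr}(\sigma B_b)$. Each depends only on the local setting.

For a set $\mathcal S$ of Alice's outcomes, let $\mathcal S'$ be the set of Bob's outcomes having nonzero amplitude with some member of $\mathcal S$. By the finite case of Strassen's theorem \cite{strassen}, a joint distribution with these marginals and vanishing on the zero-amplitude pairs exists provided that, for every $\mathcal S$, the probability of $\mathcal S$ is at most that of $\mathcal S'$.

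Let $P$ project onto the range of $\sum_{a\in\mathcal S}A_a^{\mathsf T}$. Then $B_bP=0$ for $b\notin\mathcal S'$, so
\[
\sum_{b\in\mathcal S'}B_b\ \ge\ P\ \ge\ \sum_{a\in\mathcal S}A_a^{\mathsf T}.
\]
Taking the trace against $\sigma$ verifies the condition. Choosing one such joint distribution for each pair of settings gives a weighting with $f(w)=\pi_w$. Its support is a selection whose real worlds are those with $\pi_w>0$. \textbf{Q.E.D.}\\

\textbf{Conclusion:} With two laboratories, locality allows one to declare that only the all-up world is real. With three, the all-up world is real if and only if ours is, it has the same rank as ours, and its share of any additive weight is exactly $2^{-n}$.

\section{Summary and Discussion}
\setcounter{equation}{0}

We have determined the values that local selections, rankings and weightings can give to recorded worlds. When alternatives are combined by taking the best of them, all worlds are equal. When they are combined by addition, the Born weights result.\footnote{This agrees with the finding of \cite{zhang} that additivity is indispensable in derivations of the Born rule.} Several ways of avoiding these conclusions may be considered.

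The first is to give up (L). Theorem 1 shows that a rule which removes a recorded world, such as an amplitude cutoff, must do so once it is extended to our experiments with (Z) intact and some outcome kept. Which outcomes are real in some laboratories then depends on what is measured in another. Condition (L) is the analogue of parameter independence, and its failure need not allow observable signals. A theory may accept this, as Bohmian mechanics does.

The second is to object that exact zeros and infinitely many settings are idealizations. Theorem 1 needs exact zeros but only finitely many settings. Theorem 2 has an approximate form that needs neither. \emph{For each $\eta>0$ there are a finite family of settings and a constant $C$ such that every probability table on that family obeying (L) satisfies}
\begin{equation}\label{robust}
\max_w|f(w)-p_w|\le\eta+CZ,
\end{equation}
\emph{where $Z$ is the sum of its entries on zero-amplitude outcomes.}

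To prove this, take a finite family containing Bob's record measurement. Consider the $[0,1]$-valued tables on all settings whose restriction to the family is normalized, obeys (Z) and (L), and has $\max_w|f(w)-p_w|\ge\eta$. These sets are compact and shrink as the family grows. By Theorem 2 their intersection is empty, so one of them is empty. On that family the probability tables obeying (L) form a polytope. Its vertices with $Z=0$ satisfy (\ref{robust}), and the finitely many others do so for large $C$. Convexity gives (\ref{robust}) on the whole polytope. This argument supplies no estimate of $C$.

Inequality (\ref{robust}) also applies to hidden variables that are independent of the settings and obey parameter independence. If such a theory merely forbids the zero-amplitude outcomes of $\Psi$, then letting $\eta\to0$ along a sequence shows that the records have Born probabilities for almost every value of the variable. This is the Colbeck--Renner conclusion for these records, without the premise that the average statistics are quantum.

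The third is to object that real records have many copies. For a state $\sum_w\sqrt{p_w}\ket w\ket w\cdots\ket w$, the extra copies may stay in separate laboratories, each subject to (L). Let those laboratories measure in the Fourier basis. Each joint outcome leaves Alice and Bob in a state of the form (\ref{state}) with the same $p_w$. Theorems 1 and 2 apply to each conditional valuation, and hence to their combination. We do need spare entanglement and, in principle, coherent control of every copy. Universal unitary quantum mechanics permits this, although it is not practical for macroscopic records.

The fourth is to rank only completed infinite histories, as in \cite{varshovi}. Let $F$ be a bounded nonnegative function on them, and rank each finite record by the supremum of $F$ over its continuations. If at each finite stage these ranks come from a local ranking, Theorem 1 makes all the suprema equal. A continuous $F$ is then constant. This recovers the conclusion of \cite{varshovi} with no hypothesis about faithful worlds. A discontinuous criterion, such as having the right limiting frequency, remains possible, but it excludes no record that an observer could ever possess.

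Finally, our results do not show that the MWI is contradictory, as \cite{varshovi} goes on to claim. The inhabitants of a real world can be mistaken about other worlds. Nor do they show that the Born weight deserves to be called a probability, which is the issue raised in \cite{kent,adlam}. They show that an Everettian who accepts (Z) and (L) must keep the misled observers, and has exactly one additive measure, up to scale, with which to discount them.

\end{document}
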